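\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the ``spectral'' decomposition\\ for interval maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract.}
{\it We give a short self-contained proof of Blokh's theorem, which splits the sets $\overline{\Per f}$, $\omega(f)$ and $\Omega(f)$ of a continuous map $f:[0,1]\to[0,1]$ into cycles, solenoidal sets and basic or $\Omega$-basic sets. One lemma on Hausdorff limits of limit sets treats the first two sets together. For the third, the difficult points are those with a finite orbit, and a pigeonhole argument settles them. The proof uses no semiconjugations, no theory of transitive interval maps, and none of the theorems of Sharkovskii and of Coven and Nitecki.}

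\section*{1. Introduction and main results}

\subsection*{1.0. Preliminaries}

Throughout, $f:[0,1]\to[0,1]$ is continuous. For a set $U$ put
$$\orb U=\bigcup_{n\ge0}f^nU,\qquad O(U)=\overline{\orb U}.$$
A set $A$ is {\it invariant} if $fA\subset A$. We write $\Per f$ for the set of periodic points, $\omega(x)$ for the limit set of $x$, and $\omega(f)$ for the union of all limit sets. The {\it non-wandering set} $\Omega(f)$ consists of the points each of whose neighborhoods $U$ meets some $f^nU$, $n\ge1$. It contains $\omega(f)$. A {\it cycle} is a periodic orbit. The union of the cycles which are not proper subsets of any limit set (the sets {\it of genus} 0) is denoted by $X_f$.

Let $I$ be a non-degenerate closed interval such that $I,fI,\dots,f^{n-1}I$ are pairwise disjoint and $f^nI=I$. Then $M=\orb I$ is a {\it cycle of intervals} of period $n$. We have $fM=M$, and each component of $M$ contains a periodic point. The finite set of endpoints of the components is $\partial M$. Interiors are taken in $\mathbb R$, so $\inte M=M\setminus\partial M$.

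Besides the intermediate value theorem, we use only three general facts about compact metric spaces: Baire's theorem, the compactness of the space of non-empty closed subsets in the Hausdorff metric, and the fact that a finite limit set is a cycle. (For the last, $f$ permutes such a set, and an orbit which stays close to it must follow one of its cycles.)

\subsection*{1.1. Historical remarks}

Sharkovskii classified the maximal limit sets of an interval map [Sh2, Sh3]. He also proved that recurrent points lie in $\overline{\Per f}$ [Sh1] and that $\omega(f)$ is closed [Sh4]. The decomposition for all continuous interval maps, including that of $\Omega(f)$, was announced by Blokh in [Bl1] and proved in [Bl2, Theorem 5.4]. Ruette and Snoha [RS] reworked part of the classification of limit sets for graph maps, relying on Blokh's results about basic sets. Later papers such as [HR] and [FGP] quote Blokh's theorems. We know of no proof of the whole theorem other than the one in [Bl2].

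That proof depends on four substantial ingredients:
\begin{itemize}
\item[(i)] Sharkovskii's description of $\omega(f)$ [Sh4];
\item[(ii)] the theorems of Coven and Nitecki [CN] on $\Omega(f^n)$ and on preimages of non-wandering points;
\item[(iii)] an almost conjugation of each basic set to a transitive map, together with the structure theory of transitive maps [Bl2, Theorem 4.1 and Lemmas 8.1--8.3];
\item[(iv)] a case analysis of $\Omega(f)\setminus\omega(f)$, which rests on (i), (ii) and a classification of finite analogues of basic sets [Bl2, Lemmas 4.5 and 4.6].
\end{itemize}

\subsection*{1.2. A short description of the approach}

We keep Blokh's basic device, which is to intersect the closed orbits of small one-sided neighborhoods of a point. The ingredients (i)--(iv) are replaced as follows.

1) An infinite Hausdorff limit of limit sets lies in one solenoidal set or in one basic set (Lemma 5.1). Constant sequences give the decomposition of $\omega(f)$, and sequences of cycles give that of $\overline{\Per f}$. What remains of (i) is one inclusion between solenoidal sets, which we prove directly.

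2) Non-periodic points of $\Omega(f)$ are sorted by whether their orbit is infinite, and not by whether they lie in $\omega(f)$ (Lemma 5.2). The infinite case is immediate. In the finite case we record, at each scale, the side of the orbit on which a returning trajectory first moves away from it. A side which occurs at infinitely many scales produces the required basic set. This replaces (ii) and (iv), and it is the main new step.

3) Baire's theorem is applied in the basic set itself, which makes (iii) unnecessary. Countability follows because an interval with rational endpoints determines a basic set.

Several steps are inherited, though all are proved below. Section 2 follows [Bl2, Section 2], and Step 1 of Section 3 follows the proof of [Bl2, Theorem 3.1]. Source sides are Blokh's notion. Lemmas 4.2 and 4.3 are versions of his Steps B4--B7 and of a small part of his Lemma 4.5. For a constant sequence, Lemma 5.1 is essentially his argument for $\omega(f)$. For general sequences it also follows from his results and the deeper theorem of [BBHS] that the family of limit sets is closed. The argument which produces periodic points in Section 4 is the classical one of [Sh1] and [CH]. One-sided unstable sets of periodic points go back to Block [B], and a selection of sides over shrinking scales appears for mixing graph maps in [FHO, Section 3].

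\subsection*{1.3. Solenoidal sets}

Let $M_0\supset M_1\supset\dots$ be cycles of intervals whose periods tend to infinity, and let $Q=\bigcap_jM_j$. Closed invariant subsets of $Q$ are called {\it solenoidal sets}, and we call $Q$ itself a {\it maximal solenoidal set}. Put
$$S_p=Q\cap\overline{\Per f},\qquad S_\omega=Q\cap\omega(f),\qquad S_\Omega=Q\cap\Omega(f).$$

\head{Theorem 3.1.}
{\it 1) $Q$ contains no periodic point, and all its points have the same limit set $S$, which is infinite.

2) $S\subset S_p\subset S_\omega\subset S_\Omega\subset Q$, and these sets are closed and invariant.

3) The points of $S_\Omega\setminus S$ are isolated in $S_\Omega$, so there are at most countably many of them. If $\inte Q=\emptyset$, then $S=Q$.

4) Two maximal solenoidal sets are equal or disjoint.}

\subsection*{1.4. Basic sets}

For a cycle of intervals $M$ put
$$B(M)=\{x\in M:\ O(U)=M\text{ for every neighborhood $U$ of $x$ in $M$}\}.$$
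If $B(M)$ is infinite, it is called a {\it basic set}. The corresponding {\it $\Omega$-basic set} $B'(M)$ is obtained by adding to $B(M)$ each point $x\in\partial M\cap\Omega(f)$ whose orbit enters $B(M)$ and avoids $\inte M$ before it first does so.

\head{Theorem 4.1.}
{\it A basic set $B$ is perfect, equals $\omega(z)$ for some $z\in B$, and is contained in $\overline{\Per f}$.}

\subsection*{1.5. The decomposition}

Let $\{B_i\subset B'_i\}$ be all basic sets with their $\Omega$-basic sets. Let $\{Q^{(\alpha)}\}$ be all maximal solenoidal sets, each with its chain
$S^{(\alpha)}\subset S_p^{(\alpha)}\subset S_\omega^{(\alpha)}\subset S_\Omega^{(\alpha)}\subset Q^{(\alpha)}$ from Theorem 3.1.

\head{Theorem 5.4 (Decomposition Theorem [Bl2]).}
{\it The family $\{B_i\}$ is at most countable, and the following hold.

1) $\Omega(f)=X_f\cup\bigcup_\alpha S^{(\alpha)}_\Omega\cup\bigcup_iB'_i$.

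2) $\omega(f)=X_f\cup\bigcup_\alpha S^{(\alpha)}_\omega\cup\bigcup_iB_i$.

3) $\overline{\Per f}=X_f\cup\bigcup_\alpha S^{(\alpha)}_p\cup\bigcup_iB_i$.

4) Each $S^{(\alpha)}_\Omega\setminus S^{(\alpha)}$ is at most countable and consists of isolated points. At most countably many $Q^{(\alpha)}$ have non-empty interior, and $S^{(\alpha)}=Q^{(\alpha)}$ for the remaining $\alpha$.

5) Among the sets $X_f$, $Q^{(\alpha)}$, $B'_i$, only $\Omega$-basic sets can meet one another. Two distinct $\Omega$-basic sets have finitely many common points, and three have none. The same therefore holds for basic sets.}

\medskip
The other results of [Bl2], such as the models of the components, entropy estimates and specification, are not needed and are not reproved here.

\section*{2. Technical lemmas}

By compactness, for every set $U$,
\begin{equation}
fO(U)=O(fU),\qquad O(U)=\overline U\cup O(fU).\tag{2.1}
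\end{equation}
We say that an interval $U$ {\it returns} if $f^mU\cap U\ne\emptyset$ for some $m\ge1$.

\head{Lemma 2.1.}
{\it If $U$ returns, then $\orb U$ is a finite union of (possibly degenerate) intervals. Hence $O(U)\setminus\orb U$ is finite and $O(U)$ has finitely many components. The map $f$ sends these components into one another cyclically.}

\head{Proof.}
For $0\le i<m$ the set $f^iU\cup f^{i+m}U\cup f^{i+2m}U\cup\dots$ is connected, because consecutive terms meet. This proves the first two assertions. The component $C$ of $O(U)$ containing $U$ satisfies $f^mC\subset C$. Every component contains some $f^iU$, and hence $f^iC$. This proves the last assertion. $\Box$

\head{Lemma 2.2.}
{\it Let $U_1\supset U_2\supset\dots$ be returning closed intervals with $\bigcap_kU_k=\{x\}$. Then $H=\bigcap_kO(U_k)$ is a cycle, a cycle of intervals or a maximal solenoidal set.}

\head{Proof.}
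By compactness $fH=\bigcap_kO(fU_k)$. The closed set $O(fU_k)$ meets $U_l$ for all $l\ge k$, so $x\in fH$. By (2.1), $H=\{x\}\cup fH$. Thus $fH=H$.

Put $M_k=\bigcap_if^iO(U_k)$. Then $fM_k=M_k$, and by Lemma 2.1 the set $M_k$ meets each component of $O(U_k)$ in a closed interval or a point. So $M_k$ is a cycle of intervals or a cycle. Since $fH=H$, we have $H\subset M_k\subset O(U_k)$, whence $H=\bigcap_kM_k$.

If some $M_k$ is a cycle, then $H=M_k$. Otherwise the $M_k$ are nested cycles of intervals with non-decreasing periods. If the periods tend to infinity, $H$ is a maximal solenoidal set. If they are eventually equal to $n$, then $H$ has $n$ components, each mapped onto the next. So $H$ is a cycle or a cycle of intervals. $\Box$

\medskip
A {\it side} $t$ is a point $x$ together with a direction, left or right. A {\it semi-neighborhood on $t$} is a non-degenerate interval $[x-\varepsilon,x]$, respectively $[x,x+\varepsilon]$, in $[0,1]$. A set {\it covers} $t$ if it contains a semi-neighborhood on $t$. An infinite set accumulates at some point from some side $t$, and then every finite union of closed intervals containing it covers $t$.

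We write $H(t)=\bigcap_WO(W)$, where $W$ runs over the semi-neighborhoods on $t$. If all of them return, Lemma 2.2 applies to $H(t)$. Every closed invariant set covering $t$ contains $H(t)$.

\section*{3. Solenoidal sets}

\head{Proof of Theorem 3.1.}

\head{Step 1. The set $S$.}
The component $C$ of $Q$ containing a point $x$ is the intersection of the components of the $M_j$ containing $x$. As the periods are unbounded, $f^nC\cap C=\emptyset$ for all $n\ge1$. Consequently $Q$ has no periodic points, an orbit in $Q$ visits $C$ at most once, and only endpoints of $C$ can belong to $S_\Omega$.

Let $S$ be the set of points of $Q$ all of whose neighborhoods contain a component of some $M_j$. An interval which meets three components of $Q$ contains the middle one in its interior, so it contains a component of some $M_j$. Therefore
\begin{equation}
\text{\it if each neighborhood of $y$ meets infinitely many components of $Q$, then $y\in S$.}\tag{3.1}
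\end{equation}

Let $x\in Q$. Each component of $M_j$ contains a periodic point and is visited infinitely often by the orbit of $x$. So $S\subset S_p$ and $S\subset\omega(x)$. By (3.1), $\omega(x)\subset S$. Thus $S=\omega(x)$, and $S$ is infinite because it is not a cycle.

By (3.1), every accumulation point of $S_\Omega$ lies in $S$. So the points of $S_\Omega\setminus S$ are isolated in $S_\Omega$, and every set between $S$ and $S_\Omega$ is closed. If $\inte Q=\emptyset$, the components of $Q$ are points, and the definition of $S$ gives $S=Q$. The sets $S_p,S_\omega,S_\Omega$ are intersections of invariant sets, hence invariant. This proves 1), 3), and all of 2) except the inclusion $S_p\subset S_\omega$.

\head{Step 2. The inclusion $S_p\subset S_\omega$.}
Since $S\subset\omega(f)$, we need only consider $x\in S_p\setminus S$. By symmetry we may assume that there are periodic points $p_k\nearrow x$. They are not in $Q$, so $x$ is the left endpoint of its component of $Q$. By (3.1), $Q\cap[x-\eta,x)=\emptyset$ for some $\eta>0$. Hence we can fix $j$ such that the component $I\ni x$ of $M_j$ satisfies $x=\min(Q\cap I)$.

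The orbit of $x$ is infinite, so it enters $\inte M_j$. For large $k$ so does the orbit of $p_k$, and then $p_k\in M_j$ by periodicity. Dropping finitely many terms, we may assume that all $p_k$ lie in $I$. If $r_k$ is the period of $p_k$, then $f^{r_k}I=I$, so $f^{r_k}x\in Q\cap I$ and $f^{r_k}x\ge x$. Thus
$$f^{r_k}[p_k,x]\supset[p_k,x]\supset[p_{k+1},x].$$
By compactness some $z\in[p_1,x]$ satisfies $f^{r_1+\dots+r_k}z\in[p_{k+1},x]$ for all $k$. Then $x\in\omega(z)$.

\head{Step 3. Disjointness.}
Suppose that $Q'=\bigcap_lM'_l$ meets $Q$. By 1), $Q$ and $Q'$ have the same set $S$. For each $j$, the infinite set $S$ has a point in $\inte M_j$. So $M_j$ contains a component of some $M'_l$, and hence contains $M'_l\supset Q'$. Thus $Q'\subset Q$, and by symmetry $Q'=Q$. $\Box$

\section*{4. Basic sets}

Fix a cycle of intervals $M$ and put $B=B(M)$. For now $B$ may be finite. Call $U\subset M$ {\it full} if $O(U)=M$. By (2.1), the image of a full set is full. It follows that $B$, which is closed by its definition, is invariant. It also follows that a full non-degenerate interval $U$ returns, since $\orb fU$ is dense in $M$.

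A side $t$ is a {\it source side} of $M$ if $M$ covers $t$ and $H(t)=M$. Equivalently, all small semi-neighborhoods on $t$ lie in $M$ and are full. A point with a source side belongs to $B$, and a subset of $M$ which covers a source side is full.

\head{Lemma 4.2.}
{\it Suppose that $M$ has a source side $t_0$.

1) Every point of $B$ has a source side.

2) If $J\subset M$ is an interval and $f^nJ$ covers a source side of a point $b$, then $b\in f^n(J\cap B)$. In particular,}
\begin{equation}
B\cap\inte f^nJ\subset f^n(J\cap B).\tag{4.1}
\end{equation}

\head{Proof.}
1) This is clear for points of $\partial M$. Suppose that $x\in B\cap\inte M$ has left and right semi-neighborhoods $L,R\subset M$, neither of which is full. Since $L\cup R$ is full, $O(fL)\cup O(fR)=M$.

If $L$ did not return, $\inte L$ would miss $O(fL)$. Then $L\subset O(R)$, and $R$ would be full. So $L$ returns, and likewise $R$. By Lemma 2.1, $O(L)$ and $O(R)$ are finite unions of closed intervals. Their union is $M$, so one of them covers $t_0$ and therefore equals $M$. This is a contradiction.

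2) Say the source side is the right side of $b$. Choose $c,d\in J$ with $f^nc=b<f^nd$. Moving $c$ towards $d$, we may assume that $f^n>b$ strictly between $c$ and $d$. The $f^n$-image of every small semi-neighborhood of $c$ facing $d$ then covers the source side. So these semi-neighborhoods are full, and $c\in B$. Together with 1), this gives (4.1). $\Box$

\head{Lemma 4.3.}
{\it Suppose that $M$ has a source side and $B$ is not perfect. Then $B$ is finite, and every point of $B\cup\partial M$ whose orbit meets $B$ is periodic.}

\head{Proof.}
Let $p$ be an isolated point of $B$, let $t$ be a source side of $p$, and let $G$ be the component of $M\setminus B$ adjacent to $p$ on that side. Put $T_j=f^j\overline G$. By (4.1) applied to $G$, no $T_j$ has a point of $B$ in its interior. As $T_0$ is full, $T_m$ meets $G$ for some $m\ge1$, and therefore $T_m\subset T_0$. Hence
$$M=O(T_0)=T_0\cup\dots\cup T_{m-1},$$
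and $B$ is finite. Since $fM=M$, Lemma 4.2 gives $B\subset fB$. So $f$ permutes $B$, and its points are periodic.

It remains to rule out a point $x\in\partial M\setminus B$ whose orbit meets $B$. Such a point is an endpoint of some $T=T_j$. The point $q=f^jp\in B$ is the other endpoint, so $T\cap B=\{q\}$. The side of $q$ facing $x$ is a source side, because $f^j$ maps small semi-neighborhoods on $t$, which are full, into arbitrarily small semi-neighborhoods of $q$ in $T$.

Let $N$ be a large multiple of $m$. Then $f^NT\subset T$, and $f^Nx$ and $f^Nq$ lie in $T\cap B$, so both equal $q$. The set $f^NT$ is full, so it is not $\{q\}$. Choose $w\in T$ with $f^Nw\ne q$, and let $J$ be the closed interval with endpoints $x,w$. Then $w\ne q$, so $J\cap B=\emptyset$. But $f^NJ$ covers the side of $q$ facing $x$, contrary to Lemma 4.2. $\Box$

\head{Proof of Theorem 4.1.}
The infinite set $B$ accumulates at some point from some side. Small semi-neighborhoods on that side lie in $M$ and have points of $B$ in their interiors, so it is a source side. By Lemma 4.3, $B$ is perfect.

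Let $U,V$ be intervals which are open in $M$ and meet $B$. Since $U$ is full, it returns, and by Lemma 2.1 the set $M\setminus\orb U$ is finite. The set $V\cap B$ is uncountable, so it contains a point of $\orb U$ which is not an endpoint of any $f^nU$. By (4.1), this point belongs to $\orb(U\cap B)$. Thus, for each $V$, the points of $B$ whose orbits meet $V$ form an open dense subset of $B$. By Baire's theorem some $z\in B$ has a dense orbit in $B$. As $B$ is perfect, $\omega(z)=B$.

Finally, suppose that an open interval $U$ meets $B$ and contains no periodic point. Choose $u\in U\cap\orb z$ with points of $U\cap B$ on both sides of it. Then $f^mu<u<f^nu$ for some $m,n\ge1$ with $f^mu,f^nu\in U$. For each $l\ge1$ the function $f^ly-y$ has constant sign on $U$. Hence $f^{kn}u>u$ implies
$$f^{(k+1)n}u=f^{kn}(f^nu)>f^nu>u,$$
and by induction $f^{mn}u>u$. Symmetrically $f^{mn}u<u$. This contradiction shows that $B\subset\overline{\Per f}$. $\Box$

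\section*{5. The decomposition}

The first lemma locates the points of $\omega(f)$ and $\overline{\Per f}$, and the second those of $\Omega(f)$.

\head{Lemma 5.1.}
{\it If limit sets $\omega(z_k)$ converge in the Hausdorff metric to an infinite set $\Lambda$, then $\Lambda$ lies in a maximal solenoidal set or in a basic set.}

\head{Proof.}
Call an interval $U$ {\it visited} if, for every large $k$, the orbit of $z_k$ enters $U$ infinitely often. A visited interval returns. Moreover $O(U)\supset\omega(z_k)$ for large $k$, so $O(U)\supset\Lambda$.

Let $\Lambda$ accumulate from a side $t$. Every semi-neighborhood on $t$ has a point of $\Lambda$ in its interior, so it is visited. Hence $H(t)\supset\Lambda$. By Lemma 2.2, either $H(t)$ is a maximal solenoidal set, and we are done, or it is a cycle of intervals $M$.

In the latter case $\Lambda$ meets $\inte M$, so for large $k$ the orbit of $z_k$ eventually stays in $M$. Therefore every interval $U$ which is open in $M$ and meets $\Lambda$ is visited. By Lemma 2.1, $O(U)$ is a finite union of closed intervals. It contains $\Lambda$, so it covers $t$ and contains $H(t)=M$. Thus $\Lambda\subset B(M)$, and $B(M)$ is a basic set. $\Box$

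\head{Lemma 5.2.}
{\it Every non-periodic point $x\in\Omega(f)$ lies in a maximal solenoidal set or in an $\Omega$-basic set.}

\head{Proof.}
Assume that $x$ lies in no maximal solenoidal set. It suffices to find a cycle of intervals $M\ni x$ such that
\begin{equation}
B(M)\text{ is infinite},\qquad \orb x\cap B(M)\ne\emptyset,\qquad \orb x\cap\inte M\subset B(M).\tag{5.1}
\end{equation}
Indeed, then either $x\in B(M)$, or $x\in\partial M$ and the orbit of $x$ avoids $\inte M$ until it enters $B(M)$.

\head{Case 1.} {\it The orbit of $x$ is infinite.}

All closed interval neighborhoods $U$ of $x$ return. By Lemma 2.2, $M=\bigcap_UO(U)$ is a cycle of intervals. Let $f^jx\in\inte M$; such $j$ exist because $\partial M$ is finite. A neighborhood $V\subset M$ of $f^jx$ contains $f^jU$ for some $U$, so
$$O(V)\supset f^jO(U)\supset f^jM=M.$$
Hence $f^jx\in B(M)$. Since $B(M)$ is invariant, it is infinite, and (5.1) holds.

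\head{Case 2.} {\it The orbit of $x$ is finite.}

Choose $y_k\to x$ and $n_k\ge1$ with $f^{n_k}y_k\to x$. Let $J_k^j$ be the closed interval with endpoints $f^jx$ and $f^jy_k$. Then
\begin{equation}
fJ_k^j\supset J_k^{j+1}.\tag{5.2}
\end{equation}
For fixed $j$, the length $|J_k^j|$ tends to $0$ as $k\to\infty$. On the other hand, $x$ is at a positive distance $2c$ from $\orb fx$, so we may assume that $|J_k^{n_k}|\ge c$ for all $k$.

For $i\ge1$ let $j(k,i)$ be the least $j$ with $|J_k^j|\ge c/i$, and put $K(k,i)=J_k^{j(k,i)}$. Then $j(k,i+1)\le j(k,i)\le n_k$. For fixed $i$ we have $j(k,i)\to\infty$ as $k\to\infty$. So for large $k$ the interval $K(k,i)$ is a semi-neighborhood of a periodic point of $\orb x$. By the minimality of $j(k,i)$, for large $k$,
$$c/i\le|K(k,i)|\le\rho(c/i),$$
where $\rho$ is the modulus of continuity of $f$.

The points of $\orb x$ have only finitely many sides. By a diagonal choice of a subsequence of the $k$, we may assume that for each $i$ the intervals $K(k,i)$ with large $k$ are all on the same side $t_i$. Some side $t$, of a periodic point $p\in\orb x$, equals $t_i$ for infinitely many $i$. Fix one such index $i_0$, and let $V$ be the semi-neighborhood on $t$ of length $c/i_0$. Then $V\subset K(k,i_0)$ for large $k$.

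Let $W$ be any semi-neighborhood on $t$. It returns, because it contains $p$. Choose $i\ge i_0$ with $t_i=t$ and $\rho(c/i)\le|W|$. For large $k$ we have $W\supset K(k,i)$, so by (5.2) the set $\orb W$ contains $K(k,i_0)$ and $f^{n_k}y_k$. Therefore
$$H(t)\supset V\cup\{x\}.$$
As $H(t)$ is infinite and contains a periodic point, Lemma 2.2 and Theorem 3.1 show that it is a cycle of intervals $M$. It covers $t$, so $t$ is a source side of $M$ and $p\in B(M)$.

Now let $f^jx\in\inte M$, and let $U\subset M$ be a neighborhood of this point. For large $k$ we have $J_k^j\subset U$ and $j\le j(k,i_0)$. By (5.2), $\orb U\supset V$, so $U$ is full. Hence $f^jx\in B(M)$.

In particular $x\in B(M)\cup\partial M$. The point $x$ is not periodic and its orbit meets $B(M)$, so by Lemma 4.3 the set $B(M)$ is perfect. Thus it is infinite, and (5.1) holds. $\Box$

\head{Remark.}
In both cases the proof that $f^jx\in B(M)$ needs only a neighborhood of $f^jx$ in $[0,1]$ contained in $M$. So the theorem also holds if $\inte M$ is taken relative to $[0,1]$ in the definition of $B'(M)$.

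\head{Lemma 5.3.}
{\it 1) There are at most countably many basic sets.

2) The $\Omega$-basic sets of two distinct cycles of intervals have a finite intersection, and those of three have an empty intersection.

3) An $\Omega$-basic set meets neither $X_f$ nor any maximal solenoidal set.}

\head{Proof.}
1) A basic set $B(M)$ has a point in $\inte M$. So $M=O(U)$ for some interval $U$ with rational endpoints.

2) Let $M\ne N$. A point of $B'(M)\cap B'(N)$ outside $\partial M\cup\partial N$ would lie in $B(M)\cap B(N)$ and have a neighborhood $U\subset M\cap N$. Then $M=O(U)=N$. So $B'(M)\cap B'(N)\subset\partial M\cup\partial N$.

A common point of three $\Omega$-basic sets has an iterate $y$ in all three basic sets. These are perfect, so two of them accumulate at $y$ from the same side $t$. As in the proof of Theorem 4.1, $t$ is a source side of both cycles of intervals, and so both equal $H(t)$.

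3) If a periodic point lies in $B'(M)$, its cycle lies in $B(M)$. By Theorem 4.1 this is an infinite limit set, so the cycle is not part of $X_f$.

Suppose that $x\in B'(M)\cap Q$, where $Q=\bigcap_jM_j$. Then $B(M)$ contains the infinite set $\omega(x)\subset Q$, so it meets $\inte M_j$ for every $j$. By the definition of $B(M)$ we get $M\subset M_j$ for every $j$, that is, $M\subset Q$. This is impossible, since $M$ contains a periodic point and $Q$ does not. $\Box$

\head{Proof of the Decomposition Theorem (Theorem 5.4).}
In 1)--3), the right-hand sides are contained in the left-hand sides by the definitions and Theorem 4.1. We prove the opposite inclusions.

Let $x\in\omega(f)\setminus X_f$. Then $x$ lies in a limit set which is not a cycle, and which is therefore infinite. Lemma 5.1, applied to a constant sequence, puts $x$ in some $Q^{(\alpha)}$ or some $B_i$. This proves 2). It also shows that $\Per f\subset X_f\cup\bigcup_iB_i$, so in 1) and 3) only non-periodic points remain.

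For these points, 1) is Lemma 5.2. For 3), let $x\in\overline{\Per f}$ be non-periodic, and choose cycles whose distance from $x$ tends to $0$. A subsequence of them converges in the Hausdorff metric to a set $\Lambda\ni x$ with $f\Lambda=\Lambda$. If $\Lambda$ were finite, $f$ would permute it and $x$ would be periodic. So Lemma 5.1 applies and gives 3).

Statement 4) follows from Theorem 3.1, because only countably many pairwise disjoint subsets of $[0,1]$ can have non-empty interior. Statement 5) follows from Lemma 5.3 and parts 1) and 4) of Theorem 3.1. The countability of $\{B_i\}$ is part 1) of Lemma 5.3. $\Box$

\begin{center}{\bf REFERENCES}\end{center}

\begin{description}
\item[{[B]}] L. Block. {\em Homoclinic points of mappings of the interval,} Proc. Amer. Math. Soc. {\bf 72} (1978), 576--580.

\item[{[Bl1]}] A.M. Blokh. {\em Decomposition of dynamical systems on an interval,} Russ. Math. Surv. {\bf 38}, no.~5 (1983), 133--134.

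\item[{[Bl2]}] A.M. Blokh. {\em The ``spectral'' decomposition for one-dimensional maps,} Dynamics Reported {\bf 4} (1995), 1--59. Statement numbers refer to arXiv:math/9201290.

\item[{[BBHS]}] A. Blokh, A.M. Bruckner, P.D. Humke, J. Sm\'{\i}tal. {\em The space of $\omega$-limit sets of a continuous map of the interval,} Trans. Amer. Math. Soc. {\bf 348} (1996), 1357--1372.

\item[{[CH]}] E.M. Coven, G.A. Hedlund. {\em $\overline P=\overline R$ for maps of the interval,} Proc. Amer. Math. Soc. {\bf 79} (1980), 316--318.

\item[{[CN]}] E.M. Coven, Z. Nitecki. {\em Non-wandering sets of the powers of maps of the interval,} Erg. Th. and Dyn. Syst. {\bf 1} (1981), 9--31.

\item[{[FHO]}] M. Fory\'s-Krawiec, J. Hant\'akov\'a, P. Oprocha. {\em On the structure of $\alpha$-limit sets of backward trajectories for graph maps,} arXiv:2106.05539.

\item[{[FGP]}] G. Fuhrmann, M. Gr\"oger, A. Passeggi. {\em Period spectrum and rigidity of interval maps,} arXiv:2610.07435.

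\item[{[HR]}] J. Hant\'akov\'a, S. Roth. {\em On backward attractors of interval maps,} arXiv:2007.10883.

\item[{[RS]}] S. Ruette, L. Snoha. {\em For graph maps, one scrambled pair implies Li--Yorke chaos,} arXiv:1205.3882.

\item[{[Sh1]}] A.N. Sharkovskii. {\em Non-wandering points and the center of a continuous map of the line into itself,} Dop. Acad. Nauk Ukr. RSR Ser. A (1964), 865--868.

\item[{[Sh2]}] A.N. Sharkovskii. {\em The behavior of a map in a neighborhood of an attracting set,} Ukr. Math. J. {\bf 18} (1966), 60--83.

\item[{[Sh3]}] A.N. Sharkovskii. {\em The partially ordered system of attracting sets,} Soviet Math. Dokl. {\bf 7} (1966), 1384--1386.

\item[{[Sh4]}] A.N. Sharkovskii. {\em On a theorem of G.D. Birkhoff,} Dop. Acad. Nauk Ukr. RSR Ser. A (1967), 429--432.
\end{description}

\end{document}
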